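\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{example*}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A sharp threshold for anti-bisectional curvature]{A sharp threshold for preserving negative anti-bisectional curvature along K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a paper of Khan and Zheng \cite{KZ} asserts that K\"ahler-Ricci flow on a tube domain preserves non-positivity of the anti-bisectional curvature $\A$, provided the initial metric is complete with bounded curvature. We show that this is false in every dimension $n\geq2$, as are its corollaries on K\"ahler-Einstein tube domains, and we prove a sharp replacement.

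Let $C$ be the cubic form of the potential. The inequality $\A\leq-\frac12|C|^2$, read as an inequality of quadratic forms on $2$-tensors, is preserved in all dimensions. When $n\leq3$, it is also preserved as an inequality on pairs of vectors. No curvature bound is needed, and the flow exists for all time. Both statements fail if $\frac12$ is replaced by a smaller non-negative constant, and a larger constant forces flatness. As an application, the K\"ahler-Einstein metric on the tube over a simplex is negatively cost-curved, with an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hamilton \cite{Ham82,Ham86}, many applications of Ricci flow have started from a curvature condition that the flow preserves. Nearly all known conditions of this type are lower bounds. In this paper, we study an upper bound which makes sense on tube domains.

Let $\Omega\subset\R^n$ be a convex domain and let $\Psi$ be a smooth function on $\Omega$ with $g=D^2\Psi>0$. The tube $T\Omega=\Omega+\sqrt{-1}\R^n$ carries the K\"ahler metric $g_{ij}(dx^idx^j+dy^idy^j)$, which is called a \emph{K\"ahler-Sasaki metric}. For such metrics, Ricci flow is the equation
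\begin{equation}\label{flow}
\frac{\partial\Psi}{\partial t}=\log\det D^2\Psi .
\end{equation}
Up to a positive factor, which we drop throughout, the curvature tensor is
\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\Psi_{ijkl}+g^{pq}\Psi_{ikp}\Psi_{jlq}.
\end{equation}
A real vector $v$ lifts to the \emph{polarized} vector $v^i\partial_{z^i}$, and the \emph{anti-bisectional curvature} of two real vectors is $\A(v,w)=R_{i\bar jk\bar l}v^iw^jv^kw^l$. In particular, $\A(v,v)$ is the holomorphic sectional curvature of a polarized vector. Khan and Zhang \cite{KhanZhang} identified $\A$ with the Ma-Trudinger-Wang tensor of the cost $\Psi(x-y)$.

Theorem 1 of Khan and Zheng \cite{KZ} states that $\A\leq0$ is preserved along the flow of a complete metric with bounded curvature. We will see that this holds only for $n=1$. To obtain a preserved condition, one must compare $\A$ with the \emph{cubic form} $C=D^3\Psi$. For a real $2$-tensor $Z$, we write
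\[
\A(Z)=R_{i\bar jk\bar l}Z^{ij}Z^{kl},\qquad C(Z)_k=\Psi_{ijk}Z^{ij},
\]
so that $\A(v\otimes w)=\A(v,w)$.

\begin{definition}
Let $\mu\geq0$. A K\"ahler-Sasaki metric satisfies the \emph{operator condition} $(O_\mu)$ if
\begin{equation}\label{cond}
\A(Z)\leq-\mu\,|C(Z)|_g^2
\end{equation}
at every point and for every real $2$-tensor $Z$. It satisfies the \emph{pair condition} $(P_\mu)$ if \eqref{cond} holds whenever $Z=v\otimes w$.
\end{definition}

These conditions are invariant under scaling, affine maps and products. Moreover $(O_\mu)\Rightarrow(P_\mu)\Rightarrow(P_0)$, and $(P_0)$ is non-positive anti-bisectional curvature. Our main result is the following.

\begin{theorem}\label{main}
Let $\omega_0$ be a complete K\"ahler-Sasaki metric on $T\Omega$, whose curvature may be unbounded.
\begin{enumerate}
\item There is a unique K\"ahler-Ricci flow $\omega_t$ of complete K\"ahler-Sasaki metrics starting from $\omega_0$. It exists for all time and satisfies $|\Rm|\leq c(n)/t$. If $\Omega$ contains no line, then $\omega_t/t$ converges locally smoothly to the complete K\"ahler-Einstein metric as $t\to\infty$.
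\item If $\omega_0$ satisfies $(O_{1/2})$, then so does $\omega_t$ for all $t>0$.
\item If $n\leq3$ and $\omega_0$ satisfies $(P_{1/2})$, then so does $\omega_t$ for all $t>0$.
\end{enumerate}
In cases (2) and (3), the anti-bisectional curvature is non-positive for all time.
\end{theorem}

The constant $\frac12$ cannot be moved in either direction.

\begin{theorem}\label{sharp}
Let $n\geq2$.
\begin{enumerate}
\item For $0\leq\mu<\frac12$, there is a complete K\"ahler-Sasaki metric of bounded curvature satisfying $(P_\mu)$ whose flow has a polarized vector of positive holomorphic sectional curvature for all small $t>0$.
\item For $0\leq\mu<\frac12$, there is a complete K\"ahler-Sasaki metric of bounded curvature satisfying $(O_\mu)$ whose flow violates even $(P_\mu)$ for all small $t>0$.
\item For $\mu>\frac12$, a complete K\"ahler-Sasaki metric satisfying $(P_\mu)$ has a quadratic potential.
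\end{enumerate}
\end{theorem}

The case $\mu=0$ of part (1) disproves Theorem 1 of \cite{KZ}. We locate the gap in its proof in Subsection \ref{gap}. In dimensions two and three, our results show that $\frac12$ is exactly the least $\mu$ for which $(P_\mu)$ at time zero guarantees $\A\leq0$ at later times. In every dimension $n\geq 2$, it is the only $\mu$ for which $(O_\mu)$ is preserved and non-trivial. One case is left undecided.

\begin{question}
Is $(P_{1/2})$ preserved by complete flows when $n\geq4$?
\end{question}

\subsection{Applications in complex geometry}

We normalize the K\"ahler-Einstein metric by $\det D^2\Psi=e^\Psi$, so that $g^{kl}R_{i\bar jk\bar l}=-g_{ij}$. Following \cite{KZ}, a metric is \emph{negatively cost-curved} if $\A\leq0$ and $\A(v,v)\leq-\kappa|v|^4$ for some $\kappa>0$. Khan and Zheng asked for a quantitative estimate on $\kappa$ in the K\"ahler-Einstein limit. Under the hypothesis of Theorem \ref{main}(2), we find the best one.

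\begin{corollary}\label{KE}
Suppose that $\Omega$ contains no line and that $T\Omega$ has a complete K\"ahler-Sasaki metric satisfying $(O_{1/2})$. Then the K\"ahler-Einstein metric satisfies
\[
\A(v,w)\leq-\tfrac1n\,g(v,w)^2,
\]
and the Hessian metric $g$ on $\Omega$ has non-negative curvature operator. This applies to every product of simplices and half-lines. The constant $\frac1n$ is attained on the orthant.
\end{corollary}

Without a correction term, the sign of $\A$ can be lost permanently, even under strict hypotheses. The next result disproves Corollaries 1 and 2 of \cite{KZ}.

\begin{theorem}\label{limit}
For every $n\geq2$, there is a smooth, bounded, strongly convex domain $\Omega\subset\R^n$ with the following properties. The tube $T\Omega$ has a complete K\"ahler-Sasaki metric $\omega_0$ with negatively pinched bisectional curvature and with $\A(v,w)<0$ for all $v,w\neq0$. However, $\A$ takes a positive value for the K\"ahler-Einstein metric, and hence for $\omega_t$ at all large times.
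\end{theorem}

\subsubsection{Instantaneous control of the metric}

Equation \eqref{flow} is also known as the Hesse-Koszul flow. It was studied on compact Hessian manifolds by Mirghafouri and Malek \cite{MM} and by Puechmorel and T\^o \cite{PT}. In the non-compact case, Jiao and Yin \cite{JY} and Yin and Zhou \cite{YZ} proved existence results under hypotheses of bounded or non-negative curvature. Part (1) of Theorem \ref{main} needs neither. It rests on Calabi's third derivative estimate \cite{Calabi58}, whose parabolic form appears in work of Huang and Wang \cite{HW}. See also Lambert and Lotay \cite{LL} for the closely related spacelike mean curvature flow. The main new ingredient here is Proposition \ref{evolution}, which says that for $\mu=\frac12$ the difference of the two sides of \eqref{cond} satisfies a closed reaction-diffusion equation.

\subsection{Examples}

Theorem \ref{main}(2) applies to the following metrics, many of which have unbounded curvature.

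\begin{example*}
Let $\ell_0,\dots,\ell_n$ be barycentric coordinates on an open simplex. Let $h_0,\dots,h_n$ be smooth, positive, increasing, concave functions on $(0,1]$ with $h_i(s)=O(s)$. Then $g=\sum_ih_i(\ell_i)^{-2}d\ell_i^2$ is complete and satisfies $(O_{1/2})$.
\end{example*}

We verify this in Section \ref{examples}. That section also contains a closed-form counterexample to the preservation of $(P_0)$, which can be read independently of the rest of the paper. The corrected conditions are restrictive: they exclude the complex hyperbolic metric on the tube over a paraboloid. We make no claim about Calabi's metric on the tube over a ball, which is discussed in \cite{KZ}.

\section{Background}

\subsection{The cubic form}

Let $\nabla$ be the Levi-Civita connection of $(\Omega,g)$, whose Christoffel symbols are $\frac12C_{ij}^k$. We compute in affine coordinates for which $g$ is the identity at the point in question. For vectors $a,b$, let $C_a$ be the symmetric matrix $C(a,\cdot,\cdot)$ and let $C_{ab}=C_ab$. For matrices, $\ip XY=\Tr(XY^T)$, and $X_{\rm s},X_{\rm a}$ denote the symmetric and skew parts.

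The tensor $T=\nabla C$ and twice the curvature tensor of $(\Omega,g)$ are
\begin{align*}
T_{abcd}&=\Psi_{abcd}-\tfrac12\big(\ip{C_{ab}}{C_{cd}}+\ip{C_{ac}}{C_{bd}}+\ip{C_{ad}}{C_{bc}}\big),\\
\rho_{abcd}&=\tfrac12\big(\ip{C_{ad}}{C_{bc}}-\ip{C_{ac}}{C_{bd}}\big).
\end{align*}
We regard $4$-tensors as bilinear forms on $2$-tensors by pairing $ab$ with $cd$, and we set
\[
(F_\mu)_{abcd}=-R_{a\bar bc\bar d}-\mu\ip{C_{ab}}{C_{cd}}.
\]
Then \eqref{cond} reads $F_\mu(Z,Z)\geq0$. By \eqref{curv},
\begin{equation}\label{split}
F:=F_{1/2}=T+\rho .
\end{equation}
Since $T$ is totally symmetric, $(O_{1/2})$ says that $T\geq0$ on symmetric tensors and $\rho\geq0$ on skew tensors.

\subsection{Polarized vectors and parallel transport}\label{gap}

The proof in \cite{KZ} checks a null-vector condition for the reaction term in the evolution of $R$, and then appeals to the tensor maximum principle on $T\Omega$. That principle requires the cone of tensors to be invariant under parallel transport. However, on the tube,
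\[
\nabla_{\partial_{y^k}}\partial_{z^i}=\tfrac{\sqrt{-1}}2\,C_{ki}^j\,\partial_{z^j}.
\]
Thus parallel transport along the fibers does not keep vectors polarized. As a result, $\Delta R$ contains terms of type $C*C*R$, and it need not have a sign at a null pair.

\subsection{Analytic preliminaries}

We use the following results about smooth complete Ricci flows on a time interval $[0,t_1]$. Here $\cL=\partial_t-\Delta$, and differential inequalities are meant in the barrier sense. For functions on $\Omega$, we have $\cL=\partial_t-g^{ij}\partial_i\partial_j$.

\begin{enumerate}
\item[(A)] (Shi \cite{Shi89,Shi97}, Chen and Zhu \cite{CZ}.) A complete K\"ahler metric of bounded curvature has a unique flow of bounded curvature. This flow is K\"ahler, keeps the initial isometries, and continues as long as the curvature stays bounded. We also use Shi's global and local derivative estimates.
\item[(B)] (Chen \cite{Chen}, in the form of \cite[Proposition 2.1]{HP}.) If $u$ is continuous, $\delta>0$, and $\cL u\leq-\delta u^2$ wherever $u>0$, then $u\leq1/(\delta t)$. In particular, the scalar curvature is at least $-n/t$ in real dimension $2n$.
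\item[(C)] (Chen \cite[Theorem 3.1]{Chen}.) If $|\Rm|\leq\alpha/t$, and $|\Rm|\leq r^{-2}$ on $B(p,r)$ at time zero, then $|\Rm|(p,t)\leq c(n,\alpha)r^{-2}$ for all $t$.
\item[(D)] (Lee \cite[Theorem 1.1]{Lee}.) Two complete flows with the same initial metric and with $|\Rm|\leq\alpha/t$ coincide.
\item[(E)] (Lee and Tam \cite[Corollary 3.2]{LT}.) Let $\varphi$ and $L$ be continuous, with $\varphi,L\leq\alpha/t$. If $\cL\varphi\leq L\varphi$ wherever $\varphi>0$, and $\varphi\leq0$ at time zero, then $\varphi\leq0$.
\end{enumerate}

If the initial metric in (A) is K\"ahler-Sasaki, the flow is invariant under imaginary translations. It is then K\"ahler-Sasaki, with potential $\Psi_0+\int_0^t\log\det g$. So for bounded curvature, the flow in Theorem \ref{main} is the usual one.

\section{The corrected conditions are preserved by K\"ahler-Ricci flow}

In this section, we prove Theorem \ref{main}.

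\subsection{The evolution equations}

In place of Uhlenbeck's trick, we use a gauge adapted to the affine structure. Fix a point of space-time, and center the coordinates there. Extend each vector $a$ to the time-independent affine field
\[
\tilde a(x)=a-\tfrac12C_ax ,
\]
where $C_a$ is evaluated at the chosen point. Then $\nabla\tilde a=0$ at that point. For a covariant tensor $U$, we define a tensor $\Box U$ there by
\[
(\Box U)(a,b,\dots)=\cL\big[U(\tilde a,\tilde b,\dots)\big].
\]

Next, let $F=T+\rho$ be the sum of any totally symmetric tensor and any algebraic curvature tensor. Define matrices
\[
T_{ab}=T(a,b,\cdot,\cdot),\quad W_{ab}=\rho(a,b,\cdot,\cdot),\quad J_{ab}=\rho(a,\cdot,b,\cdot),\quad S_{ab}=(J_{ab})_{\rm s}.
\]
By the Bianchi identity, $J_{ab}=S_{ab}+\frac12W_{ab}$. For any such family of matrices, put $(X\wedge X)_{abcd}=\ip{X_{ac}}{X_{bd}}-\ip{X_{ad}}{X_{bc}}$. We define a quadratic map $\cQ=\cQ_1+\cQ_2$ by
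\begin{align*}
\cQ_1(F)_{abcd}&=\ip{T_{ab}}{S_{cd}}+\ip{T_{cd}}{S_{ab}}+\ip{T_{ac}}{S_{bd}}\\
&\quad+\ip{T_{bd}}{S_{ac}}+\ip{T_{ad}}{S_{bc}}+\ip{T_{bc}}{S_{ad}},\\
\cQ_2(F)_{abcd}&=(T\wedge T+J\wedge J)_{abcd}-\tfrac12\ip{W_{ab}}{W_{cd}}.
\end{align*}

\begin{proposition}\label{evolution}
Along \eqref{flow}, we have $\Box T=\cQ_1(F)$ and $\Box\rho=\cQ_2(F)$. Hence $\Box F=\cQ(F)$.
\end{proposition}

\begin{proof}
Fix a constant vector $v$ and let $A_j=\partial_v^jD^2\Psi$. Differentiating \eqref{flow} gives
\begin{align*}
\cL\Psi_{vv}&=-\Tr A_1^2,\\
\cL\Psi_{vvv}&=\Tr(-3A_1A_2+2A_1^3),\\
\cL\Psi_{vvvv}&=\Tr(-4A_1A_3-3A_2^2+12A_1^2A_2-6A_1^4).
\end{align*}
Since $\partial_i\tilde v=-\frac12A_1e_i$, replacing $v$ by $\tilde v$ in $D^k\Psi(v,\dots,v)$ adds
\[
k\Tr(A_1A_{k-1})-\tfrac14k(k-1)\Tr(A_1^2A_{k-2})
\]
to these expressions. After polarizing the first two, we obtain
\begin{gather}
\Box g_{ab}=\tfrac12\ip{C_a}{C_b},\qquad \Box C_{abc}=\tfrac12\Tr(C_aC_bC_c),\label{boxC}\\
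\Box\Psi_{vvvv}=-3\big|A_2-\tfrac32C_v^2\big|^2+\tfrac34|C_v^2|^2.\label{box4}
\end{gather}

Let $\Sigma_{ab}=\frac12(C_aC_b+C_bC_a)$ and $E_{ab}=C_{C_{ab}}$. The formula for $\rho$ shows that
\[
S_{ab}=\tfrac12(\Sigma_{ab}-E_{ab}),\qquad W_{ab}=-\tfrac12[C_a,C_b].
\]
We compute contractions in the frame $\tilde e_p$. The inverse of the matrix $g(\tilde e_p,\tilde e_q)$ has zero gradient at the origin, and $\cL$ of it equals $-\frac12\ip{C_p}{C_q}$. The product rule and \eqref{boxC} therefore give
\begin{align}
\Box\ip{C_{ab}}{C_{cd}}
&=\tfrac12\ip{\Sigma_{ab}}{E_{cd}}+\tfrac12\ip{E_{ab}}{\Sigma_{cd}}-\tfrac12\ip{E_{ab}}{E_{cd}}-2\ip{T_{ab}}{T_{cd}}\nonumber\\
&=\tfrac12\ip{\Sigma_{ab}}{\Sigma_{cd}}-2\ip{S_{ab}}{S_{cd}}-2\ip{T_{ab}}{T_{cd}}.\label{boxCC}
\end{align}

Now $T_{vvvv}=\Psi_{vvvv}-\frac32|C_{vv}|^2$ and $A_2-\frac32C_v^2=T_{vv}-S_{vv}$. By \eqref{box4} and \eqref{boxCC},
\[
\Box T_{vvvv}=-3|T_{vv}-S_{vv}|^2+3|S_{vv}|^2+3|T_{vv}|^2=6\ip{T_{vv}}{S_{vv}},
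\]
which polarizes to the first claim. For the second, \eqref{boxCC} gives
\[
\Box\rho=T\wedge T+S\wedge S-\tfrac14\Sigma\wedge\Sigma .
\]
Since the trace is invariant under cyclic permutation and transposition,
\begin{equation}\label{pont}
(\Sigma\wedge\Sigma)_{abcd}=(W\wedge W)_{abcd}=\ip{W_{ab}}{W_{cd}}=-\tfrac12\Tr\big(C_aC_b[C_c,C_d]\big).
\end{equation}
The claim now follows from $J\wedge J=S\wedge S+\frac14W\wedge W$.
\end{proof}

The middle equality in \eqref{pont} expresses the vanishing of the first Pontryagin form of a Hessian metric, which was observed by Amari and Armstrong \cite{AA}.

\subsection{Curvature bounds at positive time}

\begin{lemma}\label{bounds}
Every flow of complete K\"ahler-Sasaki metrics satisfies
\[
|C|^2+|T|+|\Rm|\leq c(n)/t .
\]
\end{lemma}

\begin{proof}
Let $B=\sum_pC_p^2$, so that $B_{pq}=\ip{C_p}{C_q}$, $\Tr B=|C|^2$ and $\sum_{p,q}|\Sigma_{pq}|^2\leq|B|^2$. Tracing \eqref{boxCC} with two more inverse metrics, we find
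\[
\cL|C|^2\leq\tfrac12|B|^2-2|T|^2-|B|^2\leq-\tfrac1{2n}|C|^4-2|T|^2 .
\]
Proposition \ref{evolution} gives $\cL|T|^2\leq-2|\nabla T|^2+2c|C|^2|T|^2$, so $\cL|T|\leq c|C|^2|T|$ where $T\neq0$. For small $\epsilon=\epsilon(n)$, the function $u=|C|^2+\epsilon|T|$ thus satisfies $\cL u\leq-\delta u^2$ with $\delta=\delta(n)>0$. At a zero of $T$, we use $|C|^2$ as the barrier. The lemma follows from (B) and \eqref{split}.
\end{proof}

\subsection{Verification of the null-vector condition}

In the next two lemmas, $F=T+\rho$ is an arbitrary algebraic tensor as above. The first is modeled on Hamilton's argument for the curvature operator \cite{Ham86}.

\begin{lemma}\label{nullO}
If $F\geq0$ on all $2$-tensors and $F(Z,Z)=0$, then $\cQ(F)(Z,Z)\geq0$.
\end{lemma}

\begin{proof}
Both $T$ and $\rho$ are non-negative, $Z_{\rm s}$ lies in the kernel of $T$, and $Z_{\rm a}$ lies in the kernel of $\rho$. Hence the first two terms of $\cQ_1$ and the last term of $\cQ_2$ contribute nothing. Since $\ip{T_{ac}}{S_{bd}}=\ip{T_{ac}}{J_{bd}}$, we are left with
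\[
\cQ(F)(Z,Z)=4\ip{T_{ac}}{J_{bd}}Z_{\rm s}^{ab}Z_{\rm s}^{cd}
+2\big(\ip{T_{ac}}{T_{bd}}+\ip{J_{ac}}{J_{bd}}\big)Z_{\rm a}^{ab}Z_{\rm a}^{cd}.
\]
By non-negativity, each of $(T_{ac})_{pq}=T_{apcq}$ and $(J_{ac})_{pq}=\rho_{apcq}$ is a sum of terms of the form $\xi_{ap}\xi_{cq}$. So the right side is a positive combination of squares $(\sum_{a,b,p}Y^{ab}\xi_{ap}\xi'_{bp})^2$, where $Y$ is $Z_{\rm s}$ or $Z_{\rm a}$.
\end{proof}

The second lemma starts from the second variation argument of Mok \cite{Mok}, as does \cite{KZ}. Here that argument is not enough by itself.

\begin{lemma}\label{nullP}
Let $n\leq3$. If $F\geq0$ on decomposable tensors and $F_{vwvw}=0$, then $\cQ(F)_{vwvw}\geq0$.
\end{lemma}

\begin{proof}
Pulling $F$ back by an orthogonal projection, we may assume that $n=3$. We may also assume $v,w\neq0$. Set
\begin{gather*}
M_1=T_{ww}+S_{ww},\qquad M_2=T_{vv}+S_{vv},\\
N=2T_{vw}-S_{vw}+\tfrac32W_{vw},\qquad Y=T_{vw}+S_{vw}.
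\end{gather*}
From the definition of $\cQ$,
\begin{align}
\cQ(F)_{vwvw}&=\Tr M_1M_2-|T_{vw}|^2+4\ip{T_{vw}}{S_{vw}}-|S_{vw}|^2-\tfrac14|W_{vw}|^2\nonumber\\
&=\Tr M_1M_2-|N_{\rm s}|^2+\tfrac13|N_{\rm s}+Y|^2-\tfrac19|N_{\rm a}|^2.\label{Qpair}
\end{align}
We have $M_1,M_2\geq0$ and $M_1v=M_2w=0$. Call a bilinear form $X$ \emph{dominated} if $X(x,y)^2\leq M_1(x,x)M_2(y,y)$ for all $x,y$. The second order part of $F$ on $(v+x)\otimes(w+y)$ is
\[
M_1(x,x)+2N(x,y)+M_2(y,y).
\]
This is non-negative, so $N$ is dominated.

Suppose first that $v$ and $w$ are parallel. Then $N$ is symmetric, and $N=M_1^{1/2}OM_2^{1/2}$ with $O$ a contraction. So $|N|^2=\Tr N^2\leq|M_2^{1/2}M_1^{1/2}|^2=\Tr M_1M_2$, and \eqref{Qpair} is non-negative.

Now suppose they are independent, and let $\gamma$ be a unit vector orthogonal to both. Polarizing $S_{vv}v=0$ gives $2S_{vw}v=-S_{vv}w$. Therefore
\[
(N_{\rm s}-Y)v=(T_{vw}-2S_{vw})v=M_2w=0,
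\]
and likewise $(N_{\rm s}-Y)w=0$. Hence $N_{\rm s}-Y=2\delta\gamma\gamma^T$ for some $\delta\in\R$.

We claim that $N'=N-2\delta\gamma\gamma^T$ is dominated as well. By scaling and continuity, it suffices to test vectors with $\ip x\gamma=\ip y\gamma=1$. Neither side of the inequality changes if we add a multiple of $v$ to $x$ or a multiple of $w$ to $y$. Since $n=3$, we can thus arrange that $x=y$. Then $N'(x,x)=Y(x,x)=F_{vxwx}$, and the claim is the Cauchy-Schwarz inequality for the non-negative form $F(\cdot\otimes x,\cdot\otimes x)$.

Let $X=\frac12(N+N')$. Then $N_{\rm s}+Y=2X_{\rm s}$, and $\frac13|X_{\rm s}|^2-\frac19|X_{\rm a}|^2\geq\frac19\Tr X^2$. So \eqref{Qpair} is at least
\begin{equation}\label{reduced}
\Tr M_1M_2-2\delta N(\gamma,\gamma)+\delta^2+\tfrac19\Tr X^2 .
\end{equation}
We show that this is non-negative, using only the domination of $N$ and $N'$. After enlarging $M_1$ and $M_2$ slightly, we may assume that their kernels are exactly $\R v$ and $\R w$. Completing the square, we can then write $M_1=m_1\gamma\gamma^T+\alpha\alpha^T$ and $M_2=m_2\gamma\gamma^T+\beta\beta^T$ with $m_i>0$. Dividing $M_i$ by $m_i$, and $N,X,\delta$ by $\sqrt{m_1m_2}$, we reduce to $m_1=m_2=1$.

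Consider the $3\times2$ matrices $U=(\gamma\ \alpha)$ and $V=(\gamma\ \beta)$. Domination means that $X=UOV^T$, where both matrices $O\pm\delta e_1e_1^T$ are contractions. Thus $s=|O_{11}|+|\delta|\leq1$, $|O_{22}|\leq1$, and $O_{12}^2,O_{21}^2\leq1-s^2\leq2(1-s)$. With $\epsilon=1-|\delta|\geq0$, it follows that
\[
|\det O|\leq|O_{11}|+2(1-s)\leq2\epsilon .
\]
Write $V^TU=\left(\begin{smallmatrix}1&a\\ b&c\end{smallmatrix}\right)$. A $2\times2$ matrix $G$ has $\Tr G^2\geq-2\det G$, so
\[
\Tr X^2=\Tr(OV^TU)^2\geq-4\epsilon(|c|+|ab|).
\]
On the other hand, $\Tr M_1M_2=1+a^2+b^2+c^2$, and domination gives $2|N(\gamma,\gamma)|\leq2+a^2+b^2$. The sum of the first three terms of \eqref{reduced} is therefore at least
\[
c^2+\epsilon^2+\epsilon(a^2+b^2)\geq2\epsilon(|c|+|ab|).
\]
Since $2>\frac49$, the proof is complete.
\end{proof}

\subsection{The maximum principle}

We now prove parts (2) and (3) of Theorem \ref{main}. Let $\cZ$ be the set of all $2$-tensors in case (2), and the set of decomposable ones in case (3). The parallel tensor
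\[
I_{abcd}=g_{ac}g_{bd}+\tfrac13(g_{ab}g_{cd}-g_{ad}g_{bc})
\]
is the sum of a totally symmetric tensor and an algebraic curvature tensor. It satisfies $I(Z,Z)\geq\frac23|Z|^2$, and $|\Box I|\leq c|C|^2$ by \eqref{boxC}. Define the continuous function
\[
\varphi=\max_{Z\in\cZ\setminus0}\frac{-F(Z,Z)}{I(Z,Z)} .
\]
Suppose that $\varphi>0$ at some point, with maximizer $Z$. Lemma \ref{nullO} or \ref{nullP} applies to $F+\varphi I$. Since $\cQ$ is quadratic and $\varphi\leq c|F|$, we get
\[
\cQ(F)(Z,Z)\geq-c\,|F|\,\varphi\,|Z|^2 .
\]
The extension $\tilde Z$ stays in $\cZ$, so $\tilde\varphi=-F(\tilde Z,\tilde Z)/I(\tilde Z,\tilde Z)$ touches $\varphi$ from below. The denominator has zero gradient at the point, so Proposition \ref{evolution} gives
\[
\cL\tilde\varphi=-\frac{(\cQ(F)+\varphi\,\Box I)(Z,Z)}{I(Z,Z)}\leq c\,(|F|+|C|^2)\,\varphi .
\]
By Lemma \ref{bounds}, both $\varphi$ and $|F|+|C|^2$ are at most $c/t$. As $\varphi\leq0$ initially, (E) shows that $\varphi\leq0$ for all time. \qed

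\subsection{Existence and convergence}

It remains to prove part (1). The curvature estimate is Lemma \ref{bounds}, and uniqueness then follows from (D). For the rest, we use a standard property of self-concordant functions \cite{NN}.

\begin{lemma}\label{dikin}
Suppose $|C|\leq K$ with $K>0$. Then $g$ is complete if and only if $\Omega$ contains each of the ellipsoids $\mathcal E_x=\{x+v:|v|_{g(x)}\leq1/K\}$, $x\in\Omega$.
\end{lemma}

\begin{proof}
Along a segment $x+sv$, we have $|\frac d{ds}|v|^{-1}|\leq K/2$ and $|\frac d{ds}\log|w|^2|\leq K|v|$. Integrating gives $\frac14g(x)\leq g\leq4g(x)$ on $\mathcal E_x\cap\Omega$. If $g$ is complete, the radii of $\mathcal E_x$ have finite length and so cannot leave $\Omega$. Conversely, if $\mathcal E_x\subset\Omega$, this compact set contains the metric ball of radius $1/(2K)$ about $x$.
\end{proof}

Exhaust $\Omega$ by polytopes $\Omega_k=\bigcap_j\{\ell_j>0\}\Subset\Omega$. Fix a smooth convex function $\chi$ on $(0,\infty)$ with $\chi''=s^{-2}$ near $0$ and $\chi=0$ on $[1,\infty)$. After multiplying the affine functions $\ell_j$ by large constants, the potentials $\Psi_0+\sum_j\chi(\ell_j)$ agree with $\Psi_0$ on sets exhausting $\Omega$. Their Hessians dominate a multiple of $|dx|^2+\sum_j\ell_j^{-2}d\ell_j^2$. Hence each defines a complete metric in which the third and fourth derivatives of the potential are bounded.

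By (A) and Lemma \ref{bounds}, the flows of these metrics exist for all time with $|\Rm|\leq c(n)/t$. By (C), their curvatures are bounded on compact subsets of $\Omega$, uniformly in $t\geq0$ and in large $k$. Shi's local estimates then give a subsequence converging smoothly on compact subsets of $\Omega\times[0,\infty)$. The limit is a K\"ahler-Sasaki flow starting from $\omega_0$. It is complete for $t>0$, because the criterion in Lemma \ref{dikin} passes to the limit after doubling $K$.

Finally, suppose $\Omega$ contains no line, and let $\hat g_t=g_t/t$. For this metric, the cubic form and all covariant derivatives of the curvature are bounded uniformly in $t$. By \eqref{curv} and induction, so are all derivatives of order at least three of the potential, measured with $\hat g_t$. The sets $(\Omega-x)\cap(x-\Omega)$ are bounded, locally uniformly in $x$, so Lemma \ref{dikin} bounds $\hat g_t$ from below on compact sets.

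Since $-\partial_t\log\det g_t$ is the scalar curvature, (B) shows that $\det\hat g_t$ is non-increasing. Thus $\hat g_t$ is also locally bounded above for $t\geq1$, and $\log\det\hat g_t$ converges locally smoothly to a function $\Psi_\infty$. Then $\partial_tg_t=D^2\log\det\hat g_t\to D^2\Psi_\infty$, and averaging in time gives $\hat g_t\to D^2\Psi_\infty$. Therefore $\det D^2\Psi_\infty=e^{\Psi_\infty}$. The limit is complete by Lemma \ref{dikin}, so it is the unique complete K\"ahler-Einstein metric \cite{CY}. This proves Theorem \ref{main}. \qed

\section{The constant is sharp}

In this section, we prove Theorem \ref{sharp}. Part (3) is the easiest. Along a unit speed geodesic of $(\Omega,g)$ with tangent $v$, the function $f=C(v,v,v)$ satisfies
\[
f'=T_{vvvv}=F_{vvvv}\geq(\mu-\tfrac12)f^2 .
\]
For $\mu>\frac12$, the only solution on all of $\R$ is $f=0$. Hence $C=0$.

For parts (1) and (2), it suffices to treat $n=2$ and take the product with a Euclidean factor. We will insert a suitable jet into the potential
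\[
\Psi=-\log x_1-\log(1-x_1-x_2)-\log(1-x_1+x_2)
\]
on a triangle. By Subsection \ref{simplex}, this metric is complete, has bounded curvature, and has $F>0$ on all non-zero $2$-tensors. So $F_\mu>0$ for $\mu\leq\frac12$. On the axis $x_2=0$, we have $\Psi_{122}>0$, while $\Psi_{111}=4(1-x_1)^{-3}-2x_1^{-3}$ changes sign. We move the origin to a point of the axis, rescale the coordinates and $\Psi$, and subtract an affine function. In this way we can arrange that
\begin{equation}\label{jet}
\Psi=\tfrac12|x|^2+\tfrac a6x_1^3+\tfrac12x_1x_2^2+O(|x|^4),
\end{equation}
where $a$ is any prescribed number close enough to $0$.

\subsection{Inserting a jet}

The following lemma uses a logarithmic cutoff, in the spirit of the flexibility lemma in \cite{BH}.

\begin{lemma}\label{glue}
Let $\cZ$ be either the decomposable or the symmetric $2$-tensors on $\R^2$. Let $\Phi$ have the same $3$-jet as $\Psi$ at $0$, and suppose that $F_\mu[\Phi]\geq0$ on $\cZ$ near $0$. Then there is a compactly supported, arbitrarily $C^3$-small, smooth perturbation $\widetilde\Psi$ of $\Psi$ which has the same $7$-jet as $\Phi$ at $0$ and satisfies $F_\mu[\widetilde\Psi]\geq0$ on $\cZ$ everywhere.
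\end{lemma}

\begin{proof}
We evaluate all forms on Euclidean unit tensors $Z\in\cZ$; these satisfy $|Z_{\rm s}|^2\geq\frac12$. Note that $F_\mu[\Phi]$ is $D^4\Phi$ plus a smooth function of $(D^2\Phi,D^3\Phi)$. Below, $c,K>0$ do not depend on the parameters $0<\delta<r$.

Choose four pairwise independent linear forms $\ell_j$. Let $\vartheta''''(s)=s^4/(1+s^4)$, with $\vartheta=O(s^8)$ at $0$, and put
\[
\Theta=\sum_j\delta^4\vartheta(\ell_j/\delta),\qquad\kappa=\min(1,|x|^4/\delta^4).
\]
At each $x$, at least three of the forms satisfy $|\ell_j(x)|\geq c|x|$, and the squares of any three span the quadratic forms. Therefore
\[
D^4\Theta(Z,Z)=\sum_j\vartheta''''(\ell_j/\delta)\,Z(\ell_j,\ell_j)^2\geq c\kappa .
\]
Also $|D^k\Theta|\leq K\kappa|x|^{4-k}$ for $k\leq4$. For small $r$, it follows that $F_\mu[\Phi+\Theta]\geq\frac c2\kappa$ on $|x|\leq r$.

Let $\chi$ equal $1$ on $|x|\leq\delta$ and $0$ on $|x|\geq r$, with $0\le\chi\le1$ and $|D^k\chi|\leq K|x|^{-k}/\log(r/\delta)$ for $1\leq k\leq4$. Set $\widetilde\Psi=\Psi+\chi\cdot(\Phi+\Theta-\Psi)$. Since $|D^k(\Phi+\Theta-\Psi)|\leq K|x|^{4-k}$, the perturbation is $O(r)$ in $C^3$. On $\delta\leq|x|\leq r$, we have
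\[
F_\mu[\widetilde\Psi]=\chi F_\mu[\Phi+\Theta]+(1-\chi)F_\mu[\Psi]+O\big(r+1/\log(r/\delta)\big).
\]
This is positive when $r$ and $\delta/r$ are small.
\end{proof}

The perturbed metric is still complete with bounded curvature. By \eqref{flow}, the initial time derivatives of $\A$ and $F_\mu$ at the origin depend only on the $6$-jet of the potential. So it remains to choose $\Phi$.

\subsection{The pair condition}

Take $a=0$. Let $q_0=\frac23(1+\mu)$, and choose $q\in(q_0,1)$ and $\epsilon>0$. With $y=(1+\mu)q$ and $z=2(1+\mu)q^2+\epsilon$, define
\[
\Phi=\tfrac12|x|^2+\tfrac12x_2^2\Big(x_1+\tfrac q2x_1^2+\tfrac y6x_1^3+\tfrac z{24}x_1^4\Big)+\tfrac1{12}x_2^4+\tfrac\epsilon{720}x_1^6 .
\]
We must check the sign of
\[
(F_\mu)_{vwvw}=\Phi_{vvww}-\ip{C_{vv}}{C_{ww}}-\mu|C_{vw}|^2 .
\]
At the origin, $C_{vw}=(v_2w_2,\,v_1w_2+v_2w_1)$, and this expression equals
\[
\tfrac32(q-q_0)(v_1w_2+v_2w_1)^2+(1-\tfrac q2)(v_1w_2-v_2w_1)^2+(1-\mu)v_2^2w_2^2 .
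\]
For non-zero vectors, it vanishes only when both are parallel to $e_1$. So let $v=(1,\alpha)$ and $w=(1,\beta)$, and expand in $(x,\alpha,\beta)$. To first order, $C_{vw}=(0,\,qx_2+\alpha+\beta)$. To second order,
\[
\Phi_{vvww}=\tfrac\epsilon2x_1^2+\tfrac z2x_2^2+2y(\alpha+\beta)x_2+q(\alpha^2+4\alpha\beta+\beta^2).
\]
By the choice of $y$ and $z$, up to third order terms,
\[
(F_\mu)_{vwvw}=\tfrac\epsilon2|x|^2+\tfrac32(q-q_0)(\alpha+\beta)^2+(1-\tfrac q2)(\alpha-\beta)^2 .
\]
This form is positive definite. By compactness, $\Phi$ satisfies $(P_\mu)$ near the origin, and Lemma \ref{glue} applies.

At the origin, $\A(e_1,e_1)=0$ and $C_{e_1e_1}=0$. Hence at $t=0$,
\begin{align*}
\partial_t\A(e_1,e_1)&=-\partial_1^4(\log\Phi_{11}+\log\Phi_{22})\\
&=-\epsilon-(z-4y-3q^2+12q-6)\\
&=(1-2\mu)q^2-(8-4\mu)q+6-2\epsilon .
\end{align*}
As $q\to q_0$ and $\epsilon\to0$, this tends to $(1-2\mu)q_0^2+\frac23(1-2\mu)^2>0$. This proves part (1).

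\subsection{The operator condition}

Let $\theta=\frac12-\mu>0$, and take $a>0$ small in \eqref{jet}. Put $P_{abcd}=T_{abcd}+\theta\ip{C_{ab}}{C_{cd}}$, so that
\[
F_\mu(Z,Z)=P(Z_{\rm s},Z_{\rm s})+\rho(Z_{\rm a},Z_{\rm a}).
\]
Positivity of $\rho$ survives a compactly supported $C^3$-small perturbation, so only $P$ matters. We take its components in the frame $\tilde e_1,\tilde e_2$.

Let $\Phi$ be a polynomial which is even in $x_2$, has the $3$-jet \eqref{jet}, and has $\Phi_{2222}(0)=\Lambda$. Then $P_{1112}$ and $P_{1222}$ are odd in $x_2$, and $P_{1111},P_{1122},P_{1212},P_{2222}$ are even. Since $P=D^4\Phi$ plus lower order terms, we can successively choose the values at $0$ of
\begin{enumerate}
\item $\Phi_{1111}$ and $\Phi_{1122}$, so that $P_{1111}(0)=P_{1122}(0)=0$;
\item $\Phi_{11111}$ and $\Phi_{11122}$, so that $\partial_1P_{1111}(0)=\partial_2P_{1112}(0)=0$;
\item $\Phi_{111111}$ and $\Phi_{111122}$, so that $P_{1111}=\epsilon|x|^2+O(|x|^3)$, for a given $\epsilon>0$.
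\end{enumerate}
Then $P_{1212}(0)=\theta(1-a)>0$, $P_{1112}=O(|x|^2)$ and $P_{1122}=kx_1+O(|x|^2)$. The number $k=\nabla_1P_{1122}-\nabla_2P_{1112}$ does not depend on $\Lambda$. Indeed, the fifth derivatives cancel, and each fourth derivative which appears carries three of the free indices $1,1,1,2,2$. The Schur complement of the block spanned by $\tilde e_1\tilde e_2$ and $\tilde e_2\tilde e_2$ is
\[
\epsilon|x|^2-\frac{k^2x_1^2}{P_{2222}(0)}+O(|x|^3).
\]
For large $\Lambda$, we conclude that $P\geq0$ near the origin, so Lemma \ref{glue} applies.

At the origin,
\[
T_{11}=-\theta a\operatorname{diag}(a,1),\quad \Sigma_{11}=\operatorname{diag}(a^2,1),\quad S_{11}=\tfrac12\operatorname{diag}(0,1-a).
\]
Proposition \ref{evolution} and \eqref{boxCC} give
\begin{align*}
\partial_tP_{1111}&=4\epsilon+6\ip{T_{11}}{S_{11}}+\theta\big(\tfrac12|\Sigma_{11}|^2-2|S_{11}|^2-2|T_{11}|^2\big)\\
&=4\epsilon-2\theta a+O(a^2).
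\end{align*}
This is negative if we first choose $a$ and then $\epsilon$ small. So $(P_\mu)$ fails on $e_1\otimes e_1$ for small $t>0$, which completes the proof of Theorem \ref{sharp}. \qed

\section{Geometric consequences}

\subsection{K\"ahler-Einstein metrics with negative cost-curvature}

\begin{proof}[Proof of Corollary \ref{KE}]
By Theorem \ref{main} and scale invariance, the K\"ahler-Einstein metric satisfies $(O_{1/2})$. Thus $\rho\geq0$, and the bilinear form $F_0=-R$ is non-negative on $2$-tensors. The Einstein equation says that $F_0(v\otimes w,g^{-1})=g(v,w)$, so $F_0(g^{-1},g^{-1})=n$. The Cauchy-Schwarz inequality gives $g(v,w)^2\leq-n\,\A(v,w)$.

Simplices are treated in Subsection \ref{simplex}, and the potential $-\log x$ on a half-line has $F=0$. On the orthant, $\A(v,w)=-\sum_iv_i^2w_i^2$ in an orthonormal frame, so equality holds for $v=w=(1,\dots,1)$.
\end{proof}

\subsection{K\"ahler-Einstein metrics with mixed sign}

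The idea behind Theorem \ref{limit} is that the hypotheses on $\omega_0$ are stable under $C^4$ perturbations of a defining function. In contrast, the sign of $\A$ for the K\"ahler-Einstein metric detects six derivatives of the boundary.

\subsubsection{The initial metric}

Let $\Omega=\{\phi<0\}$ be bounded, where $\phi$ is smooth and strongly convex near $\overline\Omega$. Let $r=-\phi$ and $\Psi_0=-\log r$. Denote the tensor \eqref{curv} of $\phi$ by $R^\phi$, and put $\Gamma_{ik}^q=\phi^{qp}\phi_{ikp}$ and $\sigma_{ik}=\phi_{ik}-\Gamma_{ik}^q\phi_q$. Measuring $d\phi$ with $D^2\phi$, we have
\[
g_{ij}=\frac{\phi_{ij}}r+\frac{\phi_i\phi_j}{r^2},\qquad
C_{ik}^q=\frac{\phi_i\delta_k^q+\phi_k\delta_i^q}r+\Gamma_{ik}^q+\frac{\sigma_{ik}\,\phi^{qp}\phi_p}{r+|d\phi|^2}.
\]
Substituting into $-R_{i\bar jk\bar l}=g_{ql}\,\partial_jC_{ik}^q$ gives the classical formula (cf.\ \cite{CY})
\begin{equation}\label{CYformula}
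-R_{i\bar jk\bar l}=g_{ij}g_{kl}+g_{il}g_{jk}-\frac{R^\phi_{i\bar jk\bar l}}r+\frac{\sigma_{ik}\sigma_{jl}}{r(r+|d\phi|^2)} .
\end{equation}
The metric is complete, and the last two terms have $g$-norm $O(r)$. Suppose that on $\overline\Omega$ we have $\sigma>0$, and that $R^\phi$ has negative bisectional and anti-bisectional curvature. Then \eqref{CYformula} shows that $\Psi_0$ has all the properties required of $\omega_0$.

For $\phi_0=|x|^2+|x|^4-c$, these conditions hold at the origin, and hence on a small closed ball. Fix $c>0$ so that $\{\phi_0\leq0\}=\{|x|\leq r_0\}$ lies in the interior of that ball. Let $p=-r_0e_n$, and let $\chi$ be a radial cutoff equal to $1$ near $0$. We take
\[
\phi=\phi_0+\lambda x_1^6\,\chi\big((x-p)/\delta\big).
\]
The perturbation is $O(|\lambda|\delta^2)$ in $C^4$. So for any $\lambda\in\R$, the conditions persist once $\delta$ is small.

Write $x=(x',x_n)$. The domain $\Omega$ is symmetric under $x_i\mapsto-x_i$ for each $i<n$. Near $p$ it is given by $x_n>\psi(x')$, where
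\begin{equation}\label{graph}
\psi=-\sqrt{r_0^2-|x'|^2}+k\lambda x_1^6+O(|x'|^8),\qquad k=|d\phi_0(p)|_{\rm Eucl}^{-1}.
\end{equation}

\subsubsection{The limiting metric}

Let $\Psi$ be the K\"ahler-Einstein potential of $\Omega$. The map $z\mapsto(e^{z^1},\dots,e^{z^n})$ makes $T\Omega$ a cover of a smoothly bounded, strictly pseudoconvex domain. On such a domain with defining function $s>0$, Lee and Melrose \cite{LM} showed that the K\"ahler-Einstein potential is $-(n+1)\log s+\eta$, where $\eta$ has an asymptotic expansion in powers of $s^{n+1}\log s$ with smooth coefficients. Near $p$, we use the coordinates $s=x_n-\psi(x')$ and $x'$. Then
\[
\Psi=f(s,x')=-(n+1)\log s+\eta(s,x'),\qquad\eta=\eta_0(x')+s\,\eta_1(x')+O(s^2),
\]
where $\eta$ and all its $x'$-derivatives are $C^2$ up to $s=0$. In these coordinates,
\[
\det D^2\Psi=\det\begin{pmatrix}f_{ss}&f_{sj}\\ f_{si}&f_{ij}-f_s\psi_{ij}\end{pmatrix}.
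\]
The logarithm of the right side is
\[
\log\frac{(n+1)^n\det D^2\psi}{s^{n+1}}+\frac s{n+1}\big(\psi^{ij}\partial_i\partial_j\eta_0-(n-1)\eta_1\big)+O(s^2).
\]
Equating this with $f$, we find that
\[
2n\,\eta_1=\psi^{ij}\partial_i\partial_j\log\det D^2\psi .
\]
By \eqref{graph}, $\partial_1^2\eta_1(0)$ is an affine function of $\lambda$ with positive slope, and it does not depend on $\delta$. We choose $\lambda$ so that $\partial_1^2\eta_1(0)<0$.

By uniqueness, $\Psi$ shares the symmetries of $\Omega$. On the axis $x'=0$, use the parameter $\tau=-\Psi_n$, which increases to $\infty$ as $s$ decreases to $0$. There,
\begin{gather*}
-\A(e_1,e_n)=\Psi_{11nn}-\frac{\Psi_{11n}\Psi_{nnn}}{\Psi_{nn}}=\Psi_{nn}^2\,\frac{d^2\Psi_{11}}{d\tau^2},\\
\Psi_{11}=\psi_{11}(0)\,\tau+\partial_1^2\eta(s,0).
\end{gather*}
Suppose that $\A\leq0$. Then $\partial_1^2\eta(s,0)$ is a convex function of $\tau$ which stays bounded as $\tau\to\infty$. It is therefore non-increasing in $\tau$, and so non-decreasing in $s$. This contradicts $\partial_1^2\eta_1(0)<0$. The assertion about large times follows from Theorem \ref{main}(1), and Theorem \ref{limit} is proved. \qed

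\section{Examples}\label{examples}

\subsection{Simplices}\label{simplex}

Consider $g=\sum_ih_i(\ell_i)^{-2}d\ell_i^2$ as in the introduction. It is the Hessian of a sum of functions of the $\ell_i$, and it is complete because $h_i(s)=O(s)$. The components $a_i=d\ell_i(a)/h_i$ identify each tangent space isometrically with $\nu^\perp\subset\R^{n+1}$, where $\nu$ is the unit vector proportional to $(h_0,\dots,h_n)$. We have
\[
C_{abc}=-2\sum_ih_i'\,a_ib_ic_i,\qquad\Psi_{abcd}=\sum_i\big(6(h_i')^2-2h_ih_i''\big)a_ib_ic_id_i .
\]
Let $\sigma_{ab}=2\sum_ih_i'\nu_ia_ib_i$, which is a non-negative form. Projecting onto $\nu^\perp$ gives $\ip{C_{ab}}{C_{cd}}=4\sum_i(h_i')^2a_ib_ic_id_i-\sigma_{ab}\sigma_{cd}$, and therefore
\[
F_{abcd}=-2\sum_ih_ih_i''\,a_ib_ic_id_i+\sigma_{ac}\sigma_{bd}+\tfrac12\sigma_{ab}\sigma_{cd}.
\]
Each term is non-negative on $2$-tensors, so $(O_{1/2})$ holds. For $h_i(s)=s$, the potential is $-\sum_i\log\ell_i$, the curvature is bounded, and $F$ is positive definite. If instead $h_0h_0''$ is unbounded near $0$, the curvature is unbounded.

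\subsection{A counterexample in closed form}

Let $n\geq2$, write $x=(x_1,x')$, and put $s=x_1+\frac12|x'|^2$. Consider a potential $\Psi=\phi(s)$ with $\phi',\phi''>0$. We use $\tau=\phi'$ as the variable, and write $\phi''=a(\tau)=\tau^2/U(\tau)$. Primes on $a$ and $U$ denote $\tau$-derivatives. The metric is
\[
g=a^{-1}d\tau^2+\tau|dx'|^2 .
\]
The affine shears preserving $s$ act transitively on its level sets, so we may compute at $x'=0$. With $X=v_1w_1$ and $Y=v'\cdot w'$, formula \eqref{curv} gives
\begin{align*}
-\A(v,w)&=a^2a''X^2+4a(a'-a/\tau)XY+2aY^2\\
&=2a\big(Y+(a'-a/\tau)X\big)^2-\tau^6U^{-4}U''X^2 .
\end{align*}
Thus $\A\leq0$ if and only if $U$ is concave. The case $U=1$ is complex hyperbolic space. It satisfies no $(P_\mu)$ with $\mu>0$, since $\A(e_1,e_2)=0$ and $\Psi_{122}\neq0$.

Now take $U=1+\tau$. That is, define $\Psi$ on all of $\R^n$ by
\[
s=\log\tau-\frac1\tau,\qquad\Psi=\tau+\log\tau\qquad(\tau>0).
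\]
The metric is a complete warped product, because $\int a^{-1/2}d\tau$ diverges at both ends. In a unitary frame, the components of the curvature are constant multiples of $a''$, $(a'-a/\tau)/\tau$ and $a/\tau^2$, which are bounded. Finally, $\A\leq0$. So all the hypotheses of Theorem 1 in \cite{KZ} hold.

The flow keeps the shear symmetry, and it reads $\partial_t\phi=\log a+(n-1)\log\tau$. At fixed $\tau$, we have $\partial_ts=-\partial_\tau(\partial_t\phi)$. Since $\partial_\tau s=U/\tau^2$, this yields
\[
\partial_tU=\tau^2(\log U)''+n+1 .
\]
At $t=0$, we find
\[
\partial_tU''=-\Big(\frac{\tau^2}{(1+\tau)^2}\Big)''=\frac{4\tau-2}{(1+\tau)^4}.
\]
So $\A$ immediately takes positive values at each point where $\tau>\frac12$.

\end{document}
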